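\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}

\title[Approximate Ricci flows through singularities]{Approximate Ricci flows through singularities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

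\begin{abstract}
We prove that the Ricci flow of any closed Riemannian manifold can be continued past its singularities, for as long as desired, if one admits an arbitrarily small error in a weighted $L^1$-norm. There is no assumption on the dimension, the curvature or the singularity models. The weight is at least $1$ except near regions of very large curvature.

As in Ricci flow with surgery, the lower scalar curvature bound and the upper volume bound of the smooth flow persist with their sharp rates, here in weighted form. Modulo diffeomorphisms, the error is at most $C/K$ if the metric moves with speed at most $K$, where $C$ depends on the initial metric only through its volume and a lower scalar curvature bound.

As an application, every metric with scalar curvature bounded below is $C^0$-close to one whose Bakry--\'Emery Ricci curvature is bounded in weighted $L^1$ by the volume. We do not construct a limit of the flows as the error tends to zero.
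\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction}
A Ricci flow $\partial_t g_t=-2\Ric_{g_t}$ on a closed manifold may become singular in finite time, and most of its applications require a way of continuing it. In dimension $3$ this is provided by Perelman's surgery \cite{Per2} and by the singular Ricci flows of Kleiner and Lott \cite{KL}, which are unique by \cite{BK}. Bamler's entropy and heat kernel bounds \cite{Bam1}, and the theory built on them \cite{Bam2,Bam3}, describe how singularities form in every dimension. The construction of a flow that passes through them is singled out in \cite[Section~1.4]{Bam1} as a central goal.

In dimensions $n\geq4$, the known constructions need special structure. They cover positive isotropic curvature \cite{Ham,CZ,Bre}, K\"ahler metrics on projective varieties \cite{ST}, and certain conical singularities \cite{GS,AK,KO}; see also \cite{BC}. Weak notions of Ricci flow and super Ricci flow were introduced in \cite{HN,Stu,ELS}, but they come without a general existence theorem. An extension of surgery seems to require a list of singularity models and a resolution for each of them, and neither is available.

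In this paper we show that neither is needed if the equation only has to hold up to an arbitrarily small error.

\begin{Theorem}\label{Thm_main}
Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq2$ and let $\rho<\min_M R_{g_0}$. Let $T<\infty$ be such that $\alpha(t):=1-\frac{2\rho}{n}t$ is positive on $[0,T]$. Then for every $\eps>0$ there are a smooth family of metrics $(g_t)_{t\in[0,T]}$ on $M$, starting from $g_0$, and a continuous family of positive functions $u_t\in C^\infty(M)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The Ricci flow equation holds up to a small error:
\[ \int_0^T\!\!\int_M \big|\partial_t g_t+2\Ric_{g_t}\big|\,u_t^2\,dg_t\,dt\leq\eps. \]
\item For all $t\in[0,T]$,
\[ \frac{-4\triangle u_t+Ru_t}{u_t}\geq\frac{\rho}{\alpha(t)}\ \text{ on } M,\qquad
\frac{-4\triangle u_t+Ru_t}{u_t}\geq\frac1\eps\ \text{ on }\{u_t<1\}. \]
\item For all $t\in[0,T]$,
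\[ \int_M\min\{1,u_t^2\}\,dg_t\leq(1+\eps)\,\alpha(t)^{n/2}\,|M|_{g_0}. \]
\end{enumerate}
If the Ricci flow starting from $g_0$ is smooth on $[0,T']\subset[0,T]$, then $(g_t)$ can be chosen to agree with it on $[0,T']$.
\end{Theorem}

We may always take $\rho\leq0$, and then $T$ is arbitrary. For $u\equiv1$, Assertions (b) and (c) are the bounds $R\geq\rho/\alpha$ and $|M|_{g_t}\leq\alpha^{n/2}|M|_{g_0}$ of a smooth Ricci flow, up to the factor $1+\eps$. These rates are sharp on Einstein manifolds. Theorem~\ref{Thm_quant} gives a quantitative version on an infinite time-interval. Corollary~\ref{Cor_surgery} restates the result in terms of exact Ricci flows that are interrupted by finitely many small changes of the metric.

Our proof draws on several earlier ideas. The gradient flow structure and the weighted scalar curvature are due to Perelman \cite{Per1}, and our functional is a nonlinear variant of the expander entropy of Feldman, Ilmanen and Ni \cite{FIN}. The fact that weighted scalar curvature is a supersolution when the potential evolves by the forward heat equation can be found in work of Streets \cite{Str}. The principle that Ricci flow can be controlled on an entire $C^0$-neighborhood of a smooth metric goes back to Simon \cite{Sim} and Koch--Lamm \cite{KoL}; it was applied to scalar curvature in \cite{Bam0}.

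Closest in spirit is the recent proof of Gromov's simplicial volume inequality in \cite{OAI}. There, too, a metric and a weight are deformed with control on the weighted scalar curvature and no uniform control on the full curvature. Those deformations enlarge the metric along graphs of prescribed mean curvature and are not designed to follow the Ricci flow. We do not use them.

\subsection{Measuring the error}
The weight plays the role of the discarding step in surgery. Perelman removes regions of very large scalar curvature. We keep the manifold fixed and let the weight become small on such regions.

Assertion (b) limits where this can happen. If $|{\Ric}|\leq r^{-2}$ on a ball $B(x,r)$ with $r\geq C(n)\sqrt\eps$, then $u_t(x)\geq1$ (Proposition~\ref{Prop_weight}). So away from very large curvature, (a) bounds the ordinary $L^1$-norm of the error. It matters here that $u_t$ is a supersolution on all of $M$. A statement that merely exempted some set of small volume at each time would be much weaker, because such a set could sweep rapidly over the whole manifold.

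\subsection{Outline}
In Section~\ref{sec_volume} we define a weighted volume $Z(g)>0$. Up to diffeomorphisms and a bounded conformal term, the normalized Ricci flow is its downward gradient flow.

In Section~\ref{sec_speed} we impose a speed limit. Given a smooth metric, we choose a scale $\ell$ at which it is almost flat. We then replace the velocity of the flow by its nearest point in the ball of radius $K$ of a $C^{4,1/2}$-norm at scale $\ell$. The resulting equation can be solved for a time $\theta(n)/K$, \emph{however small $\ell$ is.} Its error, measured in the dual norm, is at most $4/K$ times the decrease of $Z$.

In Section~\ref{sec_smoothing} we apply the Ricci flow for a time $\theta\ell^2$ to each metric of this solution. This restores smoothness and does not increase $Z$. It also turns the bound in the dual norm into an $L^1$-bound, with a constant that is independent of $\ell$.

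In Section~\ref{sec_global} we iterate. The scales $\ell$ may decrease at an uncontrolled rate, but each step advances time by at least $\theta/K$, and the errors form a telescoping sum. Section~\ref{sec_conseq} contains some consequences.

\subsection{Limitations and outlook}
Theorem~\ref{Thm_main} falls short of the goal stated in \cite{Bam1}. One would like to let $\eps\to0$ and obtain a metric flow that is a smooth Ricci flow outside a small singular set. We do not prove this.

Two ingredients are missing. First, our error has no sign, so the families need not be super Ricci flows, and the results of \cite{Bam1,Bam2} do not apply to them as stated. Second, we obtain no lower bound on the pointed Nash entropy and no $\eps$-regularity theorem. A natural next step is therefore to find versions of the bounds in \cite{Bam1} that tolerate an error as in Theorem~\ref{Thm_main}(a). We also make no claim of uniqueness; in view of \cite{AK}, it should not be expected.

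\section{Conventions and basic definitions}
\subsection{Constants}
Throughout, $M$ is a closed manifold of dimension $n\geq2$, which we may assume to be connected. We fix $\kappa\in\IR$ and $\eps\in(0,1)$ and study the {\bf normalized Ricci flow}
\begin{equation}\label{eq_NRF}
\partial_t g=-2\Ric+2\kappa g.
\end{equation}
The letters $C$, $c$ denote positive constants that depend only on $n,\kappa,\eps$. They never depend on $M$, on a metric, or on the parameters $K,\ell$ introduced below.

\subsection{Paths of metrics}
A {\bf path of metrics} is a map from an interval to the space of smooth metrics that is continuous and piecewise $C^1$ with respect to the $C^\infty$-topology. A {\bf family of potentials} is a piecewise continuous map into $C^\infty(M)$. In both cases the subdivision of the interval is locally finite.

\subsection{Weighted curvature}
For a metric $g$ and a function $f$ we set
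\[ S(g,f):=R+2\triangle f-|\nabla f|^2,\qquad E(g,f):=\Ric+\nabla^2f-\kappa g. \]
With $\triangle_f:=\triangle-\nabla f\cdot\nabla$ we have
\begin{equation}\label{eq_trE}
\tr E(g,f)=S(g,f)-n\kappa-\triangle_f f.
\end{equation}
If $u$ is a positive multiple of $e^{-f/2}$, then
\begin{equation}\label{eq_uS}
-4\triangle u+Ru=S(g,f)\,u.
\end{equation}
Integrating by parts, we obtain for every $w\in C^1(M)$
\begin{equation}\label{eq_ground}
\int_M(4|\nabla w|^2+Rw^2)\,dg=\int_M\big(S(g,f)w^2+4u^2|\nabla(w/u)|^2\big)dg.
\end{equation}
So the lowest eigenvalue $\lambda(g)$ of $-4\triangle+R$ satisfies $\lambda(g)\geq\min_M S(g,f)$.

We write $\triangle_L$ for the Lichnerowicz Laplacian and $L_W$ for the Lie derivative.

\begin{Lemma}\label{Lem_evolution}
Suppose that $\partial_s\gamma=-2\Ric+2\kappa\gamma+L_W\gamma$ for a time-dependent vector field $W$, and write $\square:=\partial_s-\triangle_\gamma-W$. If $\square\phi=2\kappa(\phi-b)$ for some $b\in\IR$, then $k=E(\gamma,\phi)$ solves
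\begin{equation}\label{eq_Lich}
\partial_s k=\LL k:=\triangle_Lk+2\kappa k+L_Wk,
\end{equation}
and $S=S(\gamma,\phi)$ solves
\begin{equation}\label{eq_S}
\square S=2|E(\gamma,\phi)|^2+2\kappa(S-n\kappa).
\end{equation}
\end{Lemma}

\begin{proof}
After pulling back by diffeomorphisms we may assume that $W=0$. The tensors $\Ric$ and $\nabla^2\phi$ do not change when the metric is rescaled. So the usual identities for the Ricci flow \cite[Chapter~2]{CLN} give
\[ (\partial_s-\triangle_L)\Ric=0,\qquad(\partial_s-\triangle_L)\nabla^2\phi=\nabla^2\square\phi=2\kappa\nabla^2\phi. \]
Moreover $(\partial_s-\triangle_L)(-\kappa\gamma)=2\kappa(\Ric-\kappa\gamma)$. The sum of these equations is \eqref{eq_Lich}. Next,
\begin{gather*}
\square R=2|{\Ric}|^2-2\kappa R,\qquad\square\triangle\phi=2\langle\Ric,\nabla^2\phi\rangle,\\
\square|\nabla\phi|^2=-2|\nabla^2\phi|^2+2\kappa|\nabla\phi|^2.
\end{gather*}
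Hence $\square S=2|{\Ric}+\nabla^2\phi|^2-2\kappa R-2\kappa|\nabla\phi|^2$. This is \eqref{eq_S}, because
\[ |E|^2=|{\Ric}+\nabla^2\phi|^2-2\kappa(R+\triangle\phi)+n\kappa^2.\qedhere \]
\end{proof}

\subsection{H\"older norms and the Ricci--DeTurck flow}\label{subsec_Holder}
Let $\ov g$ be a smooth metric. We call $\ell\in(0,1]$ an {\bf admissible scale} for $\ov g$ if $|\kappa|\ell^2\leq1$, the metric $\ell^{-2}\ov g$ has injectivity radius at least $10$, and its curvature tensor and the first ten derivatives of that tensor are bounded by $10^{-2}$. Since $M$ is closed, all sufficiently small scales are admissible.

For a tensor field $w$ set
\[ \|w\|_j:=\sum_{i=0}^j\ell^i\sup|\ov\nabla^iw|_{\ov g}+\ell^{j+1/2}\,[\ov\nabla^jw]_{1/2}, \]
where the H\"older seminorm is defined by parallel transport between points at $\ov g$-distance at most $\ell$. Let
\[ \BB:=\{w\in C^{4,1/2}(M;\mathrm{Sym}^2T^*M)\;:\;\|w\|_4\leq1\}. \]
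This set is convex and symmetric. We give it the $C^{4,1/4}$-topology, in which it is compact.

An estimate {\bf at scale $\ell$} is one that holds after dividing lengths by $\ell$ and times by $\ell^2$, in normal coordinates of the rescaled background metric. The coefficients of this metric are bounded in terms of $n$ alone. So the local elliptic and parabolic estimates that we use have constants that do not depend on $(M,\ov g)$ or $\ell$.

For a metric $\gamma$ let $W(\gamma)^l:=\gamma^{ij}(\Gamma^l_{ij}-\ov\Gamma^l_{ij})$. The {\bf Ricci--DeTurck flow} \cite{DeT} is
\begin{equation}\label{eq_RDT}
\partial_s\gamma=Q(\gamma):=-2\Ric_\gamma+2\kappa\gamma+L_{W(\gamma)}\gamma.
\end{equation}
It is a quasilinear parabolic system with scalar principal part $\gamma^{ij}\ov\nabla_i\ov\nabla_j$. The standard short-time theory in H\"older spaces \cite{LSU}, applied at scale $\ell$, gives:

\begin{Lemma}\label{Lem_RDT}
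There is a constant $\theta=\theta(n)\in(0,\frac14)$ with the following property. If $\ell$ is admissible and $g\in\ov g+\theta\BB$, then \eqref{eq_RDT} has a unique solution $(\gamma(s))_{s\in[0,\theta\ell^2]}$ with $\gamma(0)=g$. It is smooth for $s>0$ and satisfies $\frac12\ov g\leq\gamma\leq2\ov g$. Its parabolic H\"older norm of order $4+\frac12$ at scale $\ell$ is at most $C(n)$. The solution depends smoothly on $g\in C^{4,1/4}$, and so does
\[ \Phi(g):=\gamma(\theta\ell^2)\in C^\infty. \]
\end{Lemma}

\section{A weighted volume and its monotonicity}\label{sec_volume}
\subsection{Statement of the results}
We will associate to a metric $g$ the solution of an equation $S(g,f)=\beta(f)$. The next lemma provides the function $\beta$, which is then fixed for the rest of the paper.

\begin{Lemma}\label{Lem_beta}
There are smooth functions $a,\beta:\IR\to\IR$ and numbers $x_0<x_1$ and $q>0$, depending only on $n,\kappa,\eps$, such that:
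\begin{enumerate}[label=(\alph*)]
\item $a>0$, $a'>0$, $\beta'=a-a'>0$ and $\beta''\geq0$. The function $a$ and each of its derivatives are bounded.
\item $\beta_0:=\inf\beta\in[n\kappa-\eps,n\kappa]$, $\ \beta(x_0)\leq n\kappa+\eps$ and $\beta(x_1)=\beta_0+\eps^{-1}$.
\item $(a+2\kappa)(\beta-n\kappa)\geq0$. If $\kappa\geq0$, then $\beta>n\kappa$. If $\kappa<0$, then $\beta(x_*)=n\kappa$ for some $x_*\in\IR$.
\item The function $\omega(x):=a(x)e^{-x}$ is decreasing, $\omega(x_0)\leq(1+\eps)\omega(x_1)$, and $\omega(x)\geq c\,e^{-qx}$ for $x\leq0$.
\end{enumerate}
\end{Lemma}

By (a), $\beta$ grows linearly at $+\infty$ and its derivatives of positive order are bounded. Let $\UU$ be the open set of metrics $g$ of class $C^{4,1/4}$ with $\lambda(g)>\beta_0$.

\begin{Proposition}\label{Prop_potential}
For every $g\in\UU$ there is a unique $f_g\in C^{4,1/4}(M)$ with
\[ S(g,f_g)=\beta(f_g). \]
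It depends smoothly on $g$, it is smooth if $g$ is, and $\beta(f_g)\leq\max_MR$. If $g$ is any metric of class $C^{4,1/4}$ and $\phi\in C^2(M)$ satisfies $S(g,\phi)\geq\beta(\phi)$, then $g\in\UU$ and $\phi\leq f_g$.
\end{Proposition}

\begin{Definition}
For $g\in\UU$ we write $dm_g:=e^{-f_g}dg$ and define the {\bf weighted volume}
\[ Z(g):=\int_Ma(f_g)\,dm_g=\int_M\omega(f_g)\,dg>0. \]
We also set
\[ u_g:=e^{(x_1-f_g)/2},\qquad E_g:=E(g,f_g),\qquad\Theta_g:=\big(\kappa+\tfrac12a(f_g)\big)g, \]
and we write $(k,w)_g:=\int_M\langle k,w\rangle_g\,dm_g$ for symmetric $2$-tensors $k,w$.
\end{Definition}

\begin{Proposition}\label{Prop_variation}
For every $g\in\UU$,
\begin{equation}\label{eq_dZ}
dZ_g(k)=(E_g+\Theta_g,k)_g\qquad\text{and}\qquad(\Theta_g,E_g)_g\geq0.
\end{equation}
Moreover, $Z$ is non-increasing along smooth solutions of \eqref{eq_NRF} or \eqref{eq_RDT} in $\UU$.
\end{Proposition}

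The scalar curvature and volume bounds of Theorem~\ref{Thm_main} will follow from an upper bound on $Z$ alone:

\begin{Proposition}\label{Prop_bounds}
Suppose that $R_{g_0}\geq n\kappa+\eps$. Then $g_0\in\UU$ and $Z(g_0)\leq\omega(x_0)|M|_{g_0}$. If $g\in\UU$ and $Z(g)\leq Z(g_0)$, then $u=u_g$ satisfies
\begin{gather}
-4\triangle u+Ru\geq\big(n\kappa-\eps+\eps^{-1}\chi_{\{u<1\}}\big)u,\label{eq_scal}\\
\int_M\min\{1,u^2\}\,dg\leq(1+\eps)|M|_{g_0}.\label{eq_vol}
\end{gather}
\end{Proposition}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{Lem_beta}]
Choose $q\in(0,\frac12]$ so small that
\[ 16q|\kappa|\leq\eps,\qquad(1+q)(8\eps^{-2})^{2q}\leq1+\eps. \]
Put $p:=1-q$ and $a(x):=A(1+e^{-x})^{-p}$, where $A>0$ is chosen below. Then
\[ a'=\frac{p}{1+e^x}\,a,\qquad a-a'=\frac{q+e^x}{1+e^x}\,a. \]
So $a-a'$ is positive and increasing. Let $\sigma(x):=\int_{-\infty}^x(a-a')$. For $x\leq x_1:=\log q$ we have $\frac12Ae^{px}\leq a\leq Ae^{px}$ and $qa\leq a-a'\leq2qa$. Therefore
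\begin{equation}\label{eq_sigma}
\tfrac12qAe^{px}\leq\sigma(x)\leq4qAe^{px}\leq8q\,a(x)\qquad\text{for }x\leq x_1.
\end{equation}
Choose $A$ such that $\sigma(x_1)=\eps^{-1}$ and define $x_0<x_1$ by $\sigma(x_0)=\eps$.

If $\kappa\geq0$, set $\beta:=n\kappa+\sigma$. If $\kappa<0$, then \eqref{eq_sigma} gives $a(x_1)\geq(8q\eps)^{-1}>2|\kappa|$. So there is an $x_*<x_1$ with $a(x_*)=-2\kappa$, and $\sigma(x_*)\leq16q|\kappa|\leq\eps$. In this case set $\beta:=n\kappa+\sigma-\sigma(x_*)$. The increasing functions $a+2\kappa$ and $\beta-n\kappa$ then both vanish at $x_*$. This proves (a)--(c).

Finally, $\omega(x)=Ae^{-qx}(1+e^x)^{-p}$ is decreasing and has the stated lower bound. By \eqref{eq_sigma} we have $e^{p(x_1-x_0)}\leq8\eps^{-2}$, so
\[ \frac{\omega(x_0)}{\omega(x_1)}\leq(1+q)e^{q(x_1-x_0)}\leq(1+q)(8\eps^{-2})^{2q}\leq1+\eps.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_potential}]
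In terms of $u=e^{-f/2}$ the equation reads
\[ -4\triangle u+Ru=\beta(-2\log u)\,u. \]
Let $u_1>0$ be a first eigenfunction of $-4\triangle+R$. Since $\beta$ takes all values in $(\beta_0,\infty)$ and $\lambda(g)>\beta_0$, a small multiple of $u_1$ is a subsolution and a large multiple is a supersolution. So a positive solution exists, and its regularity follows from Schauder theory.

Suppose that $S(g,\phi)\geq\beta(\phi)$. Then $\lambda(g)\geq\min\beta(\phi)>\beta_0$ by \eqref{eq_ground}. At a maximum point of $\phi-f_g$ we have
\[ \beta(\phi)\leq S(g,\phi)\leq S(g,f_g)=\beta(f_g), \]
so $\phi\leq f_g$ everywhere. This also proves uniqueness. At a maximum point of $f_g$ we have $\beta(f_g)\leq R$. Smooth dependence follows from the implicit function theorem, because the linearization $2\triangle_f-\beta'(f)$ is invertible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_variation}]
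Write $f=f_g$ and $B:=a+\beta$, so that $B'=a$. Since $\int_M(R+|\nabla f|^2)dm_g=\int_MS(g,f)\,dm_g$, we have
\[ Z(g)=\int_M\big(B(f)-R-|\nabla f|^2\big)e^{-f}dg. \]
Let $\dot f$ be the variation of $f_g$ in the direction $k$. Perelman's variation formula \cite[1.1]{Per1} states that the variation of $\int_M(R+|\nabla f|^2)e^{-f}dg$ equals
\[ \int_M\Big({-\langle\Ric+\nabla^2f,k\rangle}+\big(\tfrac12\tr k-\dot f\big)S(g,f)\Big)dm_g. \]
As $B(f)-S(g,f)=a(f)$, it follows that
\[ dZ_g(k)=\int_M\Big(\langle\Ric+\nabla^2f,k\rangle+\big(\tfrac12\tr k-\dot f\big)a(f)+a(f)\dot f\Big)dm_g. \]
This is the first assertion. Next, by \eqref{eq_trE} and integration by parts,
\[ 2(\Theta_g,E_g)_g=\int_M\Big(\big(a(f)+2\kappa\big)\big(\beta(f)-n\kappa\big)+a'(f)|\nabla f|^2\Big)dm_g\geq0. \]
The velocities in \eqref{eq_NRF} and \eqref{eq_RDT} differ from $-2E_g$ by Lie derivatives of $g$, and $Z$ is invariant under diffeomorphisms. So along these flows the derivative of $Z$ is $-2(E_g+\Theta_g,E_g)_g\leq0$.
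\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_bounds}]
The constant function $x_0$ satisfies $S(g_0,x_0)=R_{g_0}\geq\beta(x_0)$. So $g_0\in\UU$ and $f_{g_0}\geq x_0$, which gives the bound on $Z(g_0)$.

We have $\{u<1\}=\{f_g>x_1\}$, so \eqref{eq_scal} follows from \eqref{eq_uS} and Lemma~\ref{Lem_beta}(b). On $\{f_g\leq x_1\}$ we have $\omega(f_g)\geq\omega(x_1)$. On the complement we have $\omega(f_g)\geq a(x_1)e^{-f_g}=\omega(x_1)u^2$. Hence
\[ \omega(x_1)\int_M\min\{1,u^2\}\,dg\leq Z(g)\leq\omega(x_0)|M|_{g_0}, \]
and \eqref{eq_vol} follows from Lemma~\ref{Lem_beta}(d).
\end{proof}

\section{The flow with a speed limit}\label{sec_speed}
\subsection{Statement of the results}
In this section and the next we fix a smooth metric $\ov g\in\UU$ and an admissible scale $\ell$. With $\BB$ and $\theta$ as in Subsection~\ref{subsec_Holder}, let
\[ \KK:=\{g\in(\ov g+\theta\BB)\cap\UU\;:\;Z(g)\leq Z(\ov g)\}. \]
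The density of $m_g$ may be very large or very small. The following lemma shows that it varies by at most a bounded factor on each ball of radius $\ell$.

\begin{Lemma}\label{Lem_f}
For every $g\in(\ov g+\theta\BB)\cap\UU$ we have
\begin{equation}\label{eq_df}
\ell\|df_g\|_3\leq C,\qquad\|\Theta_g\|_4\leq C.
\end{equation}
If $\ell$ is sufficiently small, depending on $\ov g$, then $\KK$ is compact and
\begin{equation}\label{eq_f_sup}
|f_g|\leq C\ell^{-2}\qquad\text{for all }g\in\KK.
\end{equation}
\end{Lemma}

From now on we assume that $\ell$ is this small. For a symmetric $2$-tensor $h$ define the dual norm
\[ \|h\|_{*,g}:=\sup_{w\in\BB}\,(h,w)_g. \]

\begin{Proposition}\label{Prop_speed}
There is a constant $K_0=K_0(n,\kappa,\eps)$ such that for every $K\geq K_0$ there is a curve $(g_t)_{t\in[0,\theta/K]}$ in $\KK$, of class $C^1$ with values in $C^{4,1/4}$, with the following properties. It starts at $\ov g$, its velocity $v_t:=\partial_tg_t$ lies in $K\BB$, and $h_t:=v_t+2E_{g_t}$ satisfies
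\begin{equation}\label{eq_energy}
\frac{d}{dt}Z(g_t)\leq-\frac12(v_t,v_t)_{g_t}-\frac K4\|h_t\|_{*,g_t}.
\end{equation}
\end{Proposition}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{Lem_f}]
Write $f=f_g$. Since $g\in\ov g+\theta\BB$, we have $\ell^2\|R_g\|_2\leq C$. By Proposition~\ref{Prop_potential},
\begin{equation}\label{eq_beta_f}
\beta_0<\beta(f)\leq C\ell^{-2}.
\end{equation}
Fix $x\in M$ and let $u:=e^{(f(x)-f)/2}$. At scale $\ell$ this function solves
\[ 4\triangle u=Vu,\qquad V:=\ell^2\big(R_g-\beta(f)\big),\qquad|V|\leq C. \]
Since $u(x)=1$, the Harnack inequality gives $c\leq u\leq C$ on the ball of radius $4$ about $x$. Interior $W^{2,p}$-estimates then bound $u$, and hence $f-f(x)$, in $C^{1,1/2}$ on a smaller ball. The derivatives of $\beta$ are bounded, so $V$ is bounded in $C^{1,1/2}$. By Schauder's estimates $u$ is bounded in $C^{3,1/2}$. Then $V$ is bounded in $C^{2,1/2}$, and so $u$ is bounded in $C^{4,1/2}$. This proves the first bound in \eqref{eq_df}. The second follows because $a$ and its derivatives are bounded.

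Now let $g\in\KK$. The upper bound in \eqref{eq_f_sup} follows from \eqref{eq_beta_f} and the linear growth of $\beta$. For the lower bound, note that $f\leq f(x)+C$ on $B(x,\ell)$. So either $f(x)\geq-C$, or Lemma~\ref{Lem_beta}(d) gives
\[ Z(\ov g)\geq Z(g)\geq c\,\ell^ne^{-qf(x)}. \]
In the second case $f(x)\geq-q^{-1}\log(CZ(\ov g)\ell^{-n})$, which is at least $-\ell^{-2}$ for small $\ell$.

By \eqref{eq_ground} and \eqref{eq_f_sup}, we have $\lambda\geq\beta(-C\ell^{-2})>\beta_0$ on $\KK$. So the closure of $\KK$ in the compact set $\ov g+\theta\BB$ lies in $\UU$. Since $Z$ is continuous on $\UU$, the set $\KK$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_speed}]
For $g\in(\ov g+\theta\BB)\cap\UU$ let $v(g)$ be the minimizer of
\[ v\longmapsto(v+2E_g,v+2E_g)_g \]
on $K\BB$. This function is strictly convex and jointly continuous in $(g,v)$, and $K\BB$ is compact and convex. So $v(g)$ exists, is unique, and depends continuously on $g$ in the $C^{4,1/4}$-topology.

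Write $v=v(g)$ and $h=v+2E_g$. Minimality gives $(h,w-v)_g\geq0$ for all $w\in K\BB$. Since $\BB$ is symmetric, this means that
\[ (h,v)_g=-K\|h\|_{*,g}. \]
We substitute $E_g=\frac12(h-v)$ and $v=h-2E_g$ in the two terms of $dZ_g(v)$. By \eqref{eq_dZ} and \eqref{eq_df},
\begin{align*}
dZ_g(v)&=\tfrac12(h,v)_g-\tfrac12(v,v)_g+(\Theta_g,h)_g-2(\Theta_g,E_g)_g\\
&\leq-\tfrac12(v,v)_g-\big(\tfrac12K-C\big)\|h\|_{*,g}.
\end{align*}
So if $K\geq K_0:=4C$, then every solution of $\partial_tg_t=v(g_t)$ satisfies \eqref{eq_energy}.

It remains to solve this equation on $[0,\theta/K]$. Since $\KK$ is compact, there is a $\tau>0$ with $\KK+K\tau\BB\subset\UU$. Suppose that a solution in $\KK$ starting at $\ov g$ has been found on $[0,t_0]$, where $0\leq t_0<\theta/K$. Then $g_{t_0}\in\ov g+Kt_0\BB$. Let $t_1:=\min\{t_0+\tau,\theta/K\}$ and consider the set of curves $(\xi_t)_{t\in[t_0,t_1]}$ with
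\[ \xi_{t_0}=g_{t_0},\qquad\xi_t-\xi_{t'}\in K|t-t'|\BB. \]
These curves lie in $(\ov g+\theta\BB)\cap\UU$. By Arzel\`a--Ascoli they form a compact convex subset of $C^0([t_0,t_1];C^{4,1/4})$. The map
\[ \xi\longmapsto\Big(t\mapsto g_{t_0}+\int_{t_0}^tv(\xi_{t'})\,dt'\Big) \]
sends this set continuously to itself, so it has a fixed point by Schauder's theorem. This extends the solution to $[0,t_1]$, and the extension lies in $\KK$ by \eqref{eq_energy}. After finitely many steps we reach the time $\theta/K$.
\end{proof}

\section{An \texorpdfstring{$L^1$}{L1}-bound on the error}\label{sec_smoothing}
\subsection{Statement of the result}
The metrics in Proposition~\ref{Prop_speed} need not be smooth, and the norm $\|\cdot\|_{*,g}$ depends on $\ell$. We remove both defects by applying the map $\Phi$ from Lemma~\ref{Lem_RDT}.

Let $g\in\KK$, let $\gamma$ be the Ricci--DeTurck flow starting from $g$, and write $s_1:=\theta\ell^2$ and $G:=\Phi(g)=\gamma(s_1)$. For a symmetric $2$-tensor $h$ of class $C^{2,1/4}$, let $\TT_gh:=k(s_1)$, where $k$ solves \eqref{eq_Lich} along $\gamma$ with $W=W(\gamma)$ and $k(0)=h$.

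\begin{Proposition}\label{Prop_smoothing}
The following holds for every $g\in\KK$.
\begin{enumerate}[label=(\alph*)]
\item $G\in\UU$, $\ Z(G)\leq Z(g)$ and $dm_G\leq C\,dm_g$.
\item $\TT_gE_g=E(G,\phi_g)$ for some $\phi_g\in C^\infty(M)$.
\item For every $v\in C^{4,1/2}$ there is a smooth vector field $Y_{g,v}$ with
\[ d\Phi_g(v)=\TT_gv+L_{Y_{g,v}}G. \]
\item For every $h$ we have $\sup|\TT_gh|_G\leq C\sup|h|_g$, as well as
\[ \int_M|\TT_gh|_G^2\,dm_G\leq C(h,h)_g,\qquad\int_M|\TT_gh|_G\,dm_G\leq C\|h\|_{*,g}. \]
\end{enumerate}
The function $\phi_g$ and the vector field $Y_{g,v}$ depend continuously on $g,v\in C^{4,1/4}$.
\end{Proposition}

\subsection{Proof}
\begin{proof}
Write $f=f_g$.

\emph{Assertions (a) and (b).} Set $b:=\max_Mf$ if $\kappa\geq0$, and $b:=x_*$ if $\kappa<0$. With $\square$ as in Lemma~\ref{Lem_evolution}, let $\phi$ solve
\[ \square\phi=2\kappa(\phi-b),\qquad\phi(0)=f. \]
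The quantities $E(\gamma,\phi)$ and $S(\gamma,\phi)$ are smooth for $s>0$ and continuous up to $s=0$. So Lemma~\ref{Lem_evolution} gives (b) with $\phi_g:=\phi(s_1)$.

The function $D:=S(\gamma,\phi)-\beta(\phi)$ vanishes at $s=0$, and by \eqref{eq_S}
\begin{multline*}
\square D=2\kappa D+2|E(\gamma,\phi)|^2+\beta''(\phi)|\nabla\phi|^2\\
+2\kappa\big[\beta(\phi)-n\kappa-\beta'(\phi)(\phi-b)\big].
\end{multline*}
If $\kappa\geq0$, then $\phi\leq b$ by the maximum principle and $\beta>n\kappa$, so the bracket is non-negative. If $\kappa<0$, then $n\kappa=\beta(b)$, so the bracket is non-positive by convexity. In both cases $\square D\geq2\kappa D$, and thus $D\geq0$.

By Proposition~\ref{Prop_potential} it follows that $\gamma(s)\in\UU$ and $f_{\gamma(s)}\geq\phi(s)$ for all $s\in[0,s_1]$. Proposition~\ref{Prop_variation} then gives $Z(G)\leq Z(g)$.

Now regard $f$ as constant in time. By Lemmas~\ref{Lem_RDT} and \ref{Lem_f},
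\[ \big|\square(\phi-f)-2\kappa(\phi-f)\big|=\big|2\kappa(f-b)+\triangle_\gamma f+Wf\big|\leq C\ell^{-2}. \]
Since $s_1\leq\ell^2$, the maximum principle gives $|\phi-f|\leq C$. Hence $f_G\geq f-C$. The metrics $G$ and $g$ are uniformly equivalent, so (a) follows.

\emph{Assertion (c).} We have $d\Phi_g(v)=z(s_1)$, where $\partial_sz=dQ_\gamma(z)$ and $z(0)=v$. Let $k$ solve \eqref{eq_Lich} with $k(0)=v$. We look for $z$ in the form $k+L_Y\gamma$.

Write $P(\gamma):=-2\Ric_\gamma+2\kappa\gamma$ and $\mathsf b(k):=\Div k-\frac12\nabla\tr k$. The linearization of the Ricci tensor gives $dP(k)=\triangle_Lk+2\kappa k-L_{\mathsf b(k)}\gamma$. Invariance under diffeomorphisms gives $dP(L_Y\gamma)=L_YP$. So for $s>0$ and any time-dependent vector field $Y$,
\begin{align*}
dQ(k)&=\partial_sk+L_{dW(k)-\mathsf b(k)}\gamma,\\
dQ(L_Y\gamma)&=L_YP+L_WL_Y\gamma+L_{dW(L_Y\gamma)}\gamma,\\
\partial_s(L_Y\gamma)&=L_YP+L_YL_W\gamma+L_{\partial_sY}\gamma.
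\end{align*}
Thus $k+L_Y\gamma$ solves the linearized equation if
\begin{equation}\label{eq_Y}
\partial_sY=dW(L_Y\gamma)+[W,Y]+dW(k)-\mathsf b(k).
\end{equation}
We have $dW(k)^l=\mathsf b(k)^l-k^{ij}(\Gamma_{ij}^l-\ov\Gamma_{ij}^l)$ and $\mathsf b(L_Y\gamma)=\triangle Y+\Ric(Y)$. So \eqref{eq_Y} is a linear parabolic system with H\"older continuous coefficients. Let $Y$ be its solution with $Y(0)=0$. By uniqueness $z=k+L_Y\gamma$, which proves (c) with $Y_{g,v}:=Y(s_1)$.

The continuity assertions follow from continuous dependence for the linear equations defining $\phi$, $k$ and $Y$, together with interior regularity at time $s_1$.

\emph{Assertion (d).} By (a), we may replace $|\cdot|_G$ and $dm_G$ with $|\cdot|_g$ and $dm_g$. The three inequalities are invariant under rescaling, so we work at scale $\ell$. There
\[ \LL k=\gamma^{ij}\ov\nabla_i\ov\nabla_jk+A_1*\ov\nabla k+A_0*k. \]
By Lemma~\ref{Lem_RDT}, the coefficients $\gamma^{-1}$, $A_1$, $A_0$ are bounded in the parabolic H\"older norms of orders $4+\frac12$, $3+\frac12$, $2+\frac12$, respectively.

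Since the principal part is scalar, the maximum principle applied to $|k|_{\ov g}^2$ gives the first bound. For the second, we integrate by parts and use that $df$ is bounded at this scale:
\[ \frac{d}{ds}(k,k)_g\leq\int_M\big({-c}|\ov\nabla k|^2+C|k||\ov\nabla k|+C|k|^2\big)dm_g\leq C(k,k)_g. \]

For the third bound, let $\LL^*$ be the formal adjoint of $\LL$ with respect to the time-independent pairing $(\cdot,\cdot)_g$. It has the form
\[ \LL^*w=\gamma^{ij}\ov\nabla_i\ov\nabla_jw+A_1'*\ov\nabla w+A_0'*w. \]
The coefficients $A_1',A_0'$ involve at most two derivatives of $\gamma$ and $g$, at most one derivative of $A_1$, and no derivative of $A_0$. They involve $f$ only through $df$ and $\ov\nabla^2f$. So by \eqref{eq_df} they are bounded by $C$ in the parabolic H\"older norm of order $2+\frac12$.

Let $\xi$ be a smooth symmetric $2$-tensor with $|\xi|_g\leq1$, and solve
\[ -\partial_sw=\LL^*w,\qquad w(s_1)=\xi \]
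backwards to $s=0$. As before, the maximum principle gives $|w|\leq C$. At scale $\ell$ the time-interval has length $\theta$. So the interior Schauder estimates give $\|w(0)\|_4\leq C$, with no dependence on derivatives of $\xi$. If $k$ solves \eqref{eq_Lich} with $k(0)=h$, then $(k(s),w(s))_g$ is constant in $s$. Therefore
\[ (\TT_gh,\xi)_g=(h,w(0))_g\leq C\|h\|_{*,g}. \]
Taking the supremum over $\xi$ finishes the proof.
\end{proof}

\section{Global existence}\label{sec_global}
\subsection{Statement of the results}
The following is the quantitative form of our main theorem. It is stated in the gauge of the gradient flow, in which the speed can be bounded.

\begin{Theorem}\label{Thm_quant}
For every $n\geq2$, $\kappa\in\IR$ and $\eps\in(0,1)$ there is a constant $C<\infty$ with the following property. Let $(M^n,g_0)$ be a closed Riemannian manifold with $R\geq n\kappa+\eps$, and let $K\geq C$. Then there are a path of metrics $(g_t)_{t\in[0,\infty)}$ starting from $g_0$, a family of potentials $\phi_t$, and a continuous family of positive functions $u_t\in C^\infty(M)$ such that
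\begin{gather}
|\partial_tg_t|\leq K,\qquad\int_0^\infty\!\!\int_M|\partial_tg_t|^2\,u_t^2\,dg_t\,dt\leq C|M|_{g_0},\label{eq_action}\\
\int_0^\infty\!\!\int_M\big|\partial_tg_t+2(\Ric+\nabla^2\phi_t-\kappa g_t)\big|\,u_t^2\,dg_t\,dt\leq\frac CK|M|_{g_0},\label{eq_error}
\end{gather}
and such that $(g_t,u_t)$ satisfies \eqref{eq_scal} and \eqref{eq_vol} for all $t\geq0$.
\end{Theorem}

It is obtained by repeating the following step.

\begin{Proposition}\label{Prop_step}
There is a constant $C_0=C_0(n,\kappa,\eps)\geq1$ with the following property. Let $\ov g\in\UU$ be smooth, $K\geq K_0$ and $\eta>0$. Then there are a time $\tau\geq\theta/K$, a path of metrics $(g_t)_{t\in[0,\tau]}$ in $\UU$ starting from $\ov g$, and a family of potentials $\phi_t$ such that $Z(g_t)\leq Z(\ov g)$, $|\partial_tg_t|\leq C_0K$ and
\begin{multline}\label{eq_step}
\int_0^\tau\!\!\int_M\Big(|\partial_tg_t|^2+K\big|\partial_tg_t+2E(g_t,\phi_t)\big|\Big)dm_{g_t}\,dt\\
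\leq C_0\big(Z(\ov g)-Z(g_\tau)\big)+\eta.
\end{multline}
\end{Proposition}

\subsection{Proofs}
\begin{proof}[Proof of Proposition~\ref{Prop_step}]
The path will consist of two pieces. The first joins $\ov g$ to $\Phi(\ov g)$. Let $\ov\gamma$ be the solution of \eqref{eq_RDT} with $\ov\gamma(0)=\ov g$. It does not depend on $\ell$, and on some interval $[0,s_0]$ it is smooth and lies in $\UU$. Fix $\mu>0$ so small that $\mu|\partial_s\ov\gamma|\leq K$ on this interval. For small $\ell$ consider the path
\[ t\longmapsto\ov\gamma(\mu t),\qquad0\leq t\leq\theta\ell^2/\mu, \]
with the potentials $\phi_t=0$. Along it $Z$ is non-increasing, and the inner integral in \eqref{eq_step} is bounded independently of $\ell$. So its contribution to the left-hand side of \eqref{eq_step} is at most $\eta$ if $\ell$ is small enough. Fix such an admissible $\ell$ for which Lemma~\ref{Lem_f} also applies.

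For the second piece, let $(\hat g_t)_{t\in[0,\theta/K]}$ be the curve from Proposition~\ref{Prop_speed}, with velocity $v_t$ and error $h_t$. Then $G_t:=\Phi(\hat g_t)$ is a path of smooth metrics starting from $\Phi(\ov g)$. By Proposition~\ref{Prop_smoothing}(a),
\begin{equation}\label{eq_Z_chain}
Z(G_t)\leq Z(\hat g_t)\leq Z(\ov g).
\end{equation}
Let $\psi_t$ be the flow of the vector fields $-Y_{\hat g_t,v_t}$, with $\psi_0=\mathrm{id}$. Set
\[ g_t:=\psi_t^*G_t,\qquad\phi_t:=\psi_t^*\phi_{\hat g_t}. \]
By Proposition~\ref{Prop_smoothing}(b),(c),
\[ \partial_tg_t=\psi_t^*(\TT_{\hat g_t}v_t),\qquad\partial_tg_t+2E(g_t,\phi_t)=\psi_t^*(\TT_{\hat g_t}h_t). \]
So Proposition~\ref{Prop_smoothing}(d) gives $|\partial_tg_t|\leq CK$. Together with \eqref{eq_energy}, it also bounds the inner integral in \eqref{eq_step} by
\[ C\big((v_t,v_t)_{\hat g_t}+K\|h_t\|_{*,\hat g_t}\big)\leq-C\frac{d}{dt}Z(\hat g_t). \]
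By \eqref{eq_Z_chain}, the integral of this over $[0,\theta/K]$ is at most $C(Z(\ov g)-Z(g_{\theta/K}))$. Concatenating the two pieces proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_quant}]
Let $K\geq C_0K_0$. By Proposition~\ref{Prop_bounds} we have $g_0\in\UU$. Apply Proposition~\ref{Prop_step} repeatedly, with $K/C_0$ in place of $K$, each time starting from the final metric of the previous step. In the $j$-th step take $\eta=2^{-j}Z(g_0)$.

Each step lasts for a time of at least $C_0\theta/K$. So we obtain a path on $[0,\infty)$ with $|\partial_tg_t|\leq K$ and $Z(g_t)\leq Z(g_0)$. Since $Z>0$, the right-hand sides of \eqref{eq_step} sum to at most
\[ (C_0+1)Z(g_0)\leq C|M|_{g_0}. \]
Set $u_t:=u_{g_t}$. Then $u_t^2\,dg_t=e^{x_1}dm_{g_t}$, so we obtain \eqref{eq_action} and \eqref{eq_error}. The bounds \eqref{eq_scal} and \eqref{eq_vol} follow from Proposition~\ref{Prop_bounds}.
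\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
Choose $\rho'\in(\rho,\min R_{g_0})$ such that $\tilde\alpha(t):=1-\frac{2\rho'}{n}t$ is positive on $[0,T]$. Then $\tilde\alpha\leq\alpha$ and $\rho'/\tilde\alpha>\rho/\alpha$. Choose $0<\eps'<\min\{\eps,1\}$ so small that $R_{g_0}\geq\rho'+\eps'$ and, on $[0,T]$,
\begin{equation}\label{eq_margin}
\frac{\rho'-\eps'}{\tilde\alpha}>\frac\rho\alpha,\qquad\frac{\rho'-\eps'+1/\eps'}{\tilde\alpha}>\frac1\eps.
\end{equation}
Apply Theorem~\ref{Thm_quant} with $\kappa:=\rho'/n$ and with $\eps'$ in place of $\eps$. Pull back the resulting metrics and weights by the flow of the gradients of the potentials. This gives families $\hat g_\tau$, $\hat u_\tau$ that satisfy \eqref{eq_scal}, \eqref{eq_vol} and
\[ \int_0^\infty\!\!\int_M\big|\partial_\tau\hat g_\tau+2\Ric-2\kappa\hat g_\tau\big|\,\hat u_\tau^2\,d\hat g_\tau\,d\tau\leq\frac CK|M|_{g_0}. \]

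Now undo the normalization by setting
\[ \tau(t):=\int_0^t\tilde\alpha^{-1},\qquad g_t:=\tilde\alpha(t)\,\hat g_{\tau(t)},\qquad u_t:=\hat u_{\tau(t)}. \]
Then $\partial_tg_t+2\Ric=\partial_\tau\hat g_\tau+2\Ric-2\kappa\hat g_\tau$. So the integral in (a) is at most $CK^{-1}|M|_{g_0}\max\tilde\alpha^{n/2}$, which is less than $\eps$ for large $K$. By \eqref{eq_margin}, Assertions (b) and (c) hold as well, with a positive margin that is uniform in $t$.

Suppose that the Ricci flow starting from $g_0$ is smooth on $[0,T']$. Then it is smooth on $[0,T'']$ for some $T''>T'$. Its normalization satisfies $R>n\kappa$, by the maximum principle. So it lies in $\UU$, and $Z$ is non-increasing along it. We may therefore follow it, with no error and with the weights $u_g$, until the time corresponding to $T''$, and begin the iteration there. Proposition~\ref{Prop_bounds} still applies at all times.

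Lastly, we make the path smooth in time. It is already smooth near $t=0$, and on $[0,T'']$ in the case just discussed. Mollification in $t$ and a cutoff give smooth families that agree with it at $t=0$, and on $[0,T']$ in that case. They converge to it in $C^0([0,T];C^2)$, and their time-derivatives converge in $L^1([0,T];C^0)$. We keep the functions $u_t$. Because of the margins, (a)--(c) hold for a sufficiently close approximation.
\end{proof}

\section{Consequences}\label{sec_conseq}
\subsection{Statement of the results}
We first show that the weight cannot become small without a geometric reason.

\begin{Proposition}\label{Prop_weight}
Let $(M,g)$ be closed and let $u>0$ be smooth, with $-4\triangle u+Ru\geq Lu$ on $\{u<1\}$ for some $L>0$.
\begin{enumerate}[label=(\alph*)]
\item If $|{\Ric}|\leq r^{-2}$ on $B(x,r)$ and $Lr^2\geq C(n)$, then $u(x)\geq1$.
\item Suppose that $n\geq3$, that the Yamabe invariant $\mathcal Y(M)$ is negative, and that $-4\triangle u+Ru\geq-\Lambda u$ on $M$ for some $\Lambda>0$. Then
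\[ |\{u\geq1\}|_g\geq\big(|\mathcal Y(M)|/\Lambda\big)^{n/2}. \]
\end{enumerate}
\end{Proposition}

By (a), if the families in Theorem~\ref{Thm_main} converge smoothly on some region of spacetime as $\eps\to0$, then the limit is an exact Ricci flow there. By (b), if $\mathcal Y(M)<0$, then the weight is at least $1$ on a set of definite volume at all times.

Next, the error can be concentrated at finitely many times.

\begin{Corollary}\label{Cor_surgery}
In the setting of Theorem~\ref{Thm_main} there are times $0=t_0<\dots<t_N=T$, smooth Ricci flows $(g^i_t)_{t\in[t_{i-1},t_i]}$ on $M$ with $g^1_0=g_0$, and positive functions $u_t$ with the following properties. Each pair $(g^i_t,u_t)$ satisfies Assertions (b) and (c). The jumps $J_i:=g^{i+1}_{t_i}-g^i_{t_i}$ satisfy
\[ |J_i|\leq\eps,\qquad\sum_{i=1}^{N-1}\int_M|J_i|\,u_{t_i}^2\,dg^{i+1}_{t_i}\leq\eps. \]
\end{Corollary}

At large times the flows become solitons in an integral sense.

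\begin{Corollary}\label{Cor_long}
In the setting of Theorem~\ref{Thm_quant},
\[ \lim_{T\to\infty}\int_T^{T+1}\!\!\int_M\big|{\Ric}+\nabla^2\phi_t-\kappa g_t\big|\min\{1,u_t^2\}\,dg_t\,dt=0. \]
\end{Corollary}

Finally, we obtain a statement about a single metric. It says that a lower scalar curvature bound controls the entire Bakry--\'Emery Ricci tensor in weighted $L^1$, after a small perturbation.

\begin{Corollary}\label{Cor_L1}
For every $n\geq2$ and $L>0$ there is a constant $C(n,L)<\infty$ with the following property. Let $(M^n,g)$ be closed with $R\geq-1$, and let $\delta\in(0,1)$. Then there are a smooth metric $g'$ with $(1+\delta)^{-1}g\leq g'\leq(1+\delta)g$ and smooth functions $\phi$ and $u>0$ such that, with respect to $g'$,
\[ -4\triangle u+Ru\geq-2u\ \text{ on }M,\qquad-4\triangle u+Ru\geq Lu\ \text{ on }\{u<1\}, \]
and
\[ \int_M\big|{\Ric}+\nabla^2\phi\big|\min\{1,u^2\}\,dg'\leq\frac{C(n,L)}{\delta}\,|M|_g. \]
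\end{Corollary}

\subsection{Proofs}
\begin{proof}[Proof of Proposition~\ref{Prop_weight}]
For (a), let $\zeta:=(1-r^{-2}d^2(x,\cdot))_+$ and $w:=\zeta^2$. By Laplace comparison we have, in the barrier sense on $B(x,r)$,
\[ r^2\triangle w\geq8(1-\zeta)-C(n)\zeta\geq-C'(n)\,w. \]
Let $y$ be a maximum point of $w/u$. Then $y\in B(x,r)$, and at $y$ we have $\triangle u/u\geq-C'(n)r^{-2}$. If $Lr^2$ is large enough, it follows that $-4\triangle u+Ru<Lu$ at $y$. Hence $u(y)\geq1$, and
\[ \frac1{u(x)}=\frac{w(x)}{u(x)}\leq\frac{w(y)}{u(y)}\leq1. \]

For (b), let $X:=\{u\geq1\}$. By \eqref{eq_ground} and H\"older's inequality, every $w\in C^1(M)$ satisfies
\begin{align*}
\int_M\Big(\frac{4(n-1)}{n-2}|\nabla w|^2+Rw^2\Big)dg&\geq-\Lambda\int_Xw^2\,dg\\
&\geq-\Lambda|X|_g^{2/n}\|w\|^2_{L^{2n/(n-2)}}.
\end{align*}
So $\mathcal Y(M)\geq-\Lambda|X|_g^{2/n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_surgery}]
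Apply Theorem~\ref{Thm_main} with $\eps/2$ in place of $\eps$ and with a slightly larger $\rho$. Put $t_i:=iT/N$ and let $g^i_t$ be the Ricci flow with $g^i_{t_{i-1}}=g_{t_{i-1}}$. The metrics $g_t$ form a compact family in $C^\infty$. So for large $N$ these flows exist on $[t_{i-1},t_i]$, with bounds on all derivatives that are independent of $N$. They differ from $g_t$ by $O(N^{-1})$ in $C^2$, which gives (b) and (c). Moreover,
\[ J_i=\frac TN\,(\partial_tg_t+2\Ric_{g_t})\big|_{t=t_i}+O(N^{-2}). \]
So $J_i\to0$ uniformly as $N\to\infty$, and the sum converges to the integral in Theorem~\ref{Thm_main}(a).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{Cor_long} and \ref{Cor_L1}]
Let $\mathsf a(t)$ and $\mathsf e(t)$ be the inner integrals in \eqref{eq_action} and \eqref{eq_error}. By \eqref{eq_vol} and the Cauchy--Schwarz inequality,
\[ 2\int_M|E(g_t,\phi_t)|\min\{1,u_t^2\}\,dg_t\leq\mathsf e(t)+\big(2|M|_{g_0}\,\mathsf a(t)\big)^{1/2}. \]
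Both $\mathsf a$ and $\mathsf e$ are integrable on $[0,\infty)$, so Corollary~\ref{Cor_long} follows.

For Corollary~\ref{Cor_L1}, apply Theorem~\ref{Thm_quant} with $g_0:=g$, $\eps:=(L+2)^{-1}$ and $n\kappa:=-1-\eps$, and take $K$ equal to the constant in that theorem. The inequalities for $u_t$ follow from \eqref{eq_scal}. For $t\leq t_0:=K^{-1}\log(1+\delta)$, the speed bound gives $(1+\delta)^{-1}g\leq g_t\leq(1+\delta)g$. By \eqref{eq_error} there is a time $t\leq t_0$ at which the path is differentiable and
\[ \mathsf e(t)\leq\frac{C|M|_g}{Kt_0}\leq\frac{C|M|_g}{\delta}. \]
At this time, \eqref{eq_vol} gives
\[ 2\int_M\big|{\Ric}+\nabla^2\phi_t\big|\min\{1,u_t^2\}\,dg_t\leq\mathsf e(t)+2\big(K+2\sqrt n\,|\kappa|\big)|M|_g. \]
So we may take $(g',\phi,u):=(g_t,\phi_t,u_t)$.
\end{proof}

\end{document}
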